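# Graph Quilting without Fixed Points: A Short Proof of Graph Recovery from Partially Observed Covariances

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian graphical model can be partly recovered even when some pairs of variables are never measured together. Vinci, Dasarathy and Allen proved that a thresholded $\ell_1$-penalized estimator returns, with high probability, exactly the edges among the observed pairs and a specified superset of the remaining edges. We give a short, self-contained proof under the same hypotheses, with the same probability and smaller constants. In place of the usual fixed point argument, we minimize the objective over a small box and use one Newton step to show that the box is inactive. The same lemma gives the population guarantee with an explicit threshold. The original theorem also calls the superset minimal. An eight-node example shows that this is false under the stated definition, and we prove a form of minimality that does hold.

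## 1. Introduction

A graphical model records which of $p$ random variables are conditionally dependent given all the others [2]. For Gaussian data with covariance $\Sigma$, the edge set $E$ is the off-diagonal support of $\Theta=\Sigma^{-1}$. Most methods for selecting $E$ start from an estimate of every entry of $\Sigma$.

### 1.1 The Graph Quilting problem

When variables are recorded in blocks, as in calcium imaging, only the covariances in some set $O$ of pairs can be estimated. Vinci, Dasarathy and Allen [1] named the resulting selection problem *Graph Quilting*. Their main theorem [1, Theorem 4.2] states that one convex program, followed by thresholding, recovers $E$ inside $O$ and a set $\mathcal S_{\rm off}$ that covers $E$ outside $O$. This paper gives a simpler proof of that theorem.

### 1.2 Related literature

Three bodies of work bear on the proof. The first is Graph Quilting itself. The estimator, the assumptions, and the detection of hidden edges through Schur complements all come from [1]. Later work treats nonparanormal data [3], low-rank completion [4], and latent variables [5].

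The second is the entrywise theory of the graphical lasso. Ravikumar, Wainwright, Raskutti and Yu [6] combined the primal-dual witness method [7] with Brouwer's fixed point theorem, and [1] follows their argument. Fixed point arguments also underlie [8] and the recent sharper analysis in [9]. We keep the linearization, the Newton map and the off-support check of [6], and remove the fixed point theorem.

The third is localization by convexity. It gives Frobenius-norm bounds in [10], and side constraints are shown to be slack in [11]. The link between constrained minima and variational inequalities is classical [12], as is the monotonicity of Schur complements [13]. We have not seen the box-and-Newton-step argument below used for entrywise bounds, and it is the main new ingredient.

### 1.3 Main contributions

**Main Result 1 (Graph recovery in $O$).** *Under the hypotheses of [1], thresholding recovers the edges in $O$ and their signs with high probability.*

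**Main Result 2 (Graph recovery in $O^c$).** *Under the hypotheses of [1], the estimated graph in $O^c$ equals $\mathcal S_{\rm off}$ with high probability. For almost every $\Theta$, this set contains all edges in $O^c$.*

Both rest on one observation. Minimize the objective over a small entrywise box around the target, and let $g$ be the subgradient that certifies optimality. With $H$ the Hessian at the target, the Newton step $-H^{-1}g$ ends inside the box. Optimality then gives $\langle g,-H^{-1}g\rangle\ge0$, so $g=0$.

The proofs compare as follows.

| Task | In [1] | Here |
|---|---|---|
| Entrywise error | Brouwer's theorem and uniqueness of a fixed point | Minimum over a box |
| Existence of the estimator | A separate lemma | The same minimum |
| Population threshold | Berge's maximum theorem, twice | The same lemma, with an explicit threshold |
| Linearization error | Matrix series | One identity |
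| Schur complement error | Three matrix lemmas | Monotonicity |

One part of the original statement cannot be proved. The set $\mathcal S_{\rm off}$ is not always *minimal* in the sense defined in [1] (Proposition 3.1). Theorem 3.2 gives a valid replacement. Every other assertion of [1, Theorems 3.1, 4.1 and 4.2] is proved in full, and no result of [1] is assumed.

**Organization.** Section 2 fixes notation. Sections 3 and 4 state the population and finite sample results, and Section 5 discusses them. Appendix A derives the theorems from the single lemma of Appendix B. Appendix C contains the counterexample. Assumption labels and the numbers of Theorems 3.1, 4.1 and 4.2 match [1].

## 2. Characterization of the Graph Quilting Problem

Let blocks $V_1,\dots,V_K$ cover $V=\{1,\dots,p\}$, and put
$$O=\bigcup_k V_k\times V_k,\qquad H_i=\{j:(i,j)\in O^c\}.$$
Write $E_O=E\cap O$ and $E_{O^c}=E\setminus O$. We assume throughout that $E_O\ne\emptyset$.

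For a matrix $X$, let $\|X\|_\infty$ be the largest absolute entry, $\|X\|_{\rm row}$ the largest absolute row sum, and $\|X\|_2$ the spectral norm. We use
$$\|XY\|_\infty\le\|X\|_{\rm row}\|Y\|_\infty,\qquad \|NXN\|_\infty\le\|N\|_{\rm row}^2\|X\|_\infty\quad(N\text{ symmetric}).$$

### 2.1 The population target

The $\mathrm{MAD}_{\rm GQ}$ matrix is
$$\tilde\Theta=\underset{X\succ0,\ X_{O^c}=0}{\arg\min}\ \Big\{-\log\det X+\sum_{e\in O}\Sigma_eX_e\Big\}.$$
On the feasible set the objective equals $\operatorname{tr}(\Sigma X)-\log\det X$. This function is strictly convex and diverges at infinity and at the boundary of the cone, so the minimizer exists and is unique. Stationarity shows that $\tilde\Sigma=\tilde\Theta^{-1}$ satisfies $\tilde\Sigma_O=\Sigma_O$, as in covariance selection [14]. Put
$$\nu=\min_{e\in E_O}|\Theta_e|,\qquad \delta=\max_{(i,j)\in O,\ i\ne j}|\Theta_{ij}-\tilde\Theta_{ij}|.$$

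Every off-diagonal entry of $\Theta_O$ is zero or has magnitude at least $\nu$. The triangle inequality therefore gives the following rule.

**(T)** *If $X$ is within $\varepsilon$ of $\Theta$ on the off-diagonal pairs of $O$, and $\varepsilon\le\tau<\nu-\varepsilon$, then thresholding those entries by $|X_e|>\tau$ returns $E_O$ with the correct signs.*

### 2.2 Distortions

For $X\succ0$, let $X^{(k)}=((X^{-1})_{V_kV_k})^{-1}$ be its Schur complement on $V_k$. Since $\tilde\Sigma_O=\Sigma_O$, we have $\tilde\Theta^{(k)}=\Theta^{(k)}$. The *distortion* in block $k$ is thus
$$\delta^{(k)}:=\Theta_{V_kV_k}-\tilde\Theta^{(k)}=\Theta_{V_kV_k^c}\,\Theta_{V_k^cV_k^c}^{-1}\,\Theta_{V_k^cV_k}.\tag{2.1}$$
Let $D_{\rm off}$ be the set of nodes $i$ such that, for every block $V_k\ni i$, some $j\in V_k\setminus\{i\}$ has $\delta^{(k)}_{ij}\ne0$. Define
$$\mathcal S_{\rm off}=O^c\cap(D_{\rm off}\times D_{\rm off}).$$

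## 3. Graph Recovery: Population Analysis

### 3.1 Graph recovery in $O$

Let $\Theta^\circ$ be $\Theta$ with its entries in $O^c$ replaced by zero, and let $\gamma=\|\Theta_{O^c}\|_\infty$.

**Theorem 3.1 (Exact graph recovery in $O$).** *Suppose $\Theta^\circ\succ0$. Put $N=(\Theta^\circ)^{-1}$, $\kappa=\|N\|_{\rm row}$ and $u=\kappa^2\|((N\otimes N)_{OO})^{-1}\|_{\rm row}$. If*
$$\gamma<\min\Big\{\frac1{16p\kappa u^2},\ \frac{\nu}{8u}\Big\},$$
*then $\delta\le4u\gamma<\nu/2$. Thresholding $\tilde\Theta$ at any $\tau\in[\delta,\nu-\delta)$ returns $E_O$ with the correct signs.*

This makes the threshold of [1, Theorem 3.1] explicit. It depends only on $O$ and $\Theta_O$.

### 3.2 Graph recovery in $O^c$

Two assumptions from [1] make hidden edges visible.

- **(A4)** If $i$ has an edge in $O^c$ and $i\in V_k$, then some path joins $i$ to another node of $V_k$ through a nonempty interior contained in $H_i$.
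- **(A5)** If row $i$ of $\delta^{(k)}$ has a nonzero off-diagonal entry, then $0<|\tilde\Theta^{(k)}_{ij}|<\delta$ for some $j\in V_k\setminus\{i\}$.

Below, primes mark quantities computed from a second covariance matrix $\Sigma'$.

**Theorem 3.2 (Superset of $E_{O^c}$).** *Fix a graph satisfying (A4). For Lebesgue-almost every $\Theta$ with this graph, the following hold.*

*(i) $E_{O^c}\subseteq\mathcal S_{\rm off}$.*

*(ii) There is $\Sigma'\succ0$, arbitrarily close to $\Sigma$, with $\Sigma'_O=\Sigma_O$ and $E'_{O^c}=\mathcal S_{\rm off}$, for which every nonzero distortion of $\Sigma$ remains nonzero.*

*(iii) If every node $i\notin D_{\rm off}$ with $H_i\ne\emptyset$ lies in only one block, then also $\mathcal S'_{\rm off}=\mathcal S_{\rm off}$. This condition always holds when $K=2$.*

Parts (ii) and (iii) say in what sense the superset is minimal. No pair in it can be excluded using $\Sigma_O$ and the presence of distortions. Under (iii), a model with the same $\Sigma_O$ and the same $\mathcal S_{\rm off}$ has every such pair as an edge.

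The definition in [1, Definition 3.2] demands more. There the minimal superset is the union of $E'_{O^c}$ over all $\Sigma'\succ0$ that share with $\Sigma$ both $\Sigma_O$ and the whole zero pattern of the off-diagonal distortions. However, vanishing distortions can determine unobserved covariances.

**Proposition 3.1 (Failure of literal minimality).** *There are two blocks and an eight-node graph satisfying (A4) such that, for every $\Theta$ with this graph, that union equals $E_{O^c}$ and is strictly smaller than $\mathcal S_{\rm off}$. On a nonempty open set of these $\Theta$, the inequality $\delta<\nu/2$, assumption (A5), and assumption (A8) below also hold.*

## 4. Graph Recovery: Finite Sample Analysis

### 4.1 Estimators

For $(i,j)\in O$, let $\hat\Sigma_{ij}$ be the sample covariance from the $n_{ij}$ joint observations of that pair, and let $\bar n=\min_O n_{ij}$. The $\mathrm{MAD}_{\rm GQlasso}$ estimator is
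$$\hat\Theta=\underset{X\succ0,\ X_{O^c}=0}{\arg\min}\ \Big\{-\log\det X+\sum_{e\in O}\hat\Sigma_eX_e+\lambda\sum_{i\ne j}|X_{ij}|\Big\}.$$
Given thresholds $\tau,\tau_0,\tau_1$, let $\hat W$ be the set of nodes $i$ such that, for every block $V_k\ni i$, some $j\in V_k\setminus\{i\}$ has $\tau_0<|\hat\Theta^{(k)}_{ij}|<\tau_1$. The graph estimate of [1, Algorithm 2] is the union of
$$\hat{\mathcal E}_O=\{(i,j)\in O:i\ne j,\ |\hat\Theta_{ij}|>\tau\}\quad\text{and}\quad\hat{\mathcal E}_{O^c}=O^c\cap(\hat W\times\hat W).$$

Existence of $\hat\Theta$ needs proof, because $\hat\Sigma$ may be indefinite (see [15]). A positive diagonal is not enough, contrary to [1, Lemma 4.1]. For $\hat\Sigma=\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$ and $\lambda=1/2$, the objective tends to $-\infty$ along $X=I+t\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Existence is therefore part of our conclusion.

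### 4.2 Statistical properties of the estimators

#### 4.2.1 Notation and assumptions

Let $S$ be the support of $\tilde\Theta$, including the diagonal, and let $\tilde d$ be the largest number of nonzero entries in a row of $\tilde\Theta$. Let $\mathcal K$ be the condition number of $\tilde\Theta$. Put
$$\Gamma=\tilde\Sigma\otimes\tilde\Sigma,\qquad\kappa_\Sigma=\|\tilde\Sigma\|_{\rm row},\qquad\kappa_\Gamma=\|\Gamma_{SS}^{-1}\|_{\rm row},\qquad\zeta=\min\{\sqrt{|S|},\tilde d\},$$
$$\psi=\min_{(i,j,k):\ 0<|\tilde\Theta^{(k)}_{ij}|<\delta}\ \min\big\{|\tilde\Theta^{(k)}_{ij}|,\ \delta-|\tilde\Theta^{(k)}_{ij}|\big\},$$
with $\min\emptyset=\infty$. When $\hat\Sigma_{ij}$ is based on $m$ observations, its tail function is
$$\sigma_{ij}(m,\varepsilon)=\inf\{t\ge0:P(|\hat\Sigma_{ij}-\Sigma_{ij}|>t)\le1/\varepsilon\}.$$

The remaining assumptions of [1] are these.

- **(A6)** $n_{ii}\ge\bar n>1$ for all $i$.
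- **(A7)** $|O^c|=\lceil\eta p^2\rceil$ with $\eta\in[0,1-1/p)$.
- **(A8)** For some $\alpha\in(0,1]$, $\|\Gamma_{eS}\Gamma_{SS}^{-1}\|_1\le1-\alpha$ for all $e\in O\setminus S$.
- **(A9)** $\sigma_{ij}(m,\varepsilon)$ decreases with $m$.
- **(A10)** Both $\Theta_O$ and $\tilde\Theta$ have a nonzero off-diagonal entry.

Fix $b>2+\log(1-\eta)/\log p$, and write $\sigma=\max_{(i,j)\in O}\sigma_{ij}(\bar n,p^b)$.

#### 4.2.2 Main theorems

**Theorem 4.1 (Convergence rate).** *Assume (A6)–(A10), let $\lambda=8\sigma/\alpha$, and suppose*
$$6(1+8/\alpha)^2\,\tilde d\,\max\{\kappa_\Sigma\kappa_\Gamma,\ \kappa_\Sigma^3\kappa_\Gamma^2\}\,\sigma\le1.\tag{4.1}$$
*With probability greater than $1-(1-\eta)p^{2-b}$, the estimator $\hat\Theta$ exists, is unique, vanishes outside $S$, and satisfies*
$$\|\hat\Theta-\tilde\Theta\|_\infty\le\rho:=\kappa_\Gamma(2+8/\alpha)\,\sigma.$$

Condition (4.1) is the requirement $\bar n\ge\bar n^*$ of [1]. The bound there is $C\sigma$ with $C=2\kappa_\Gamma(1+8/\alpha)$, and $\rho\le C\sigma$.

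**Theorem 4.2 (Graph recovery in finite samples).** *Under the hypotheses of Theorem 4.1, and on the same event, the following hold.*

*(i) If $\delta+\rho\le\tau<\nu-\delta-\rho$, then $\hat{\mathcal E}_O=E_O$, with the correct signs.*

*(ii) If (A5) holds, $\mathcal K\zeta\rho\le\tau_0<\psi/2$, and $\delta-\tau_0\le\tau_1\le\nu-\tau_0$, then $\hat{\mathcal E}_{O^c}=\mathcal S_{\rm off}$. Under (A4), this set has the properties in Theorem 3.2 for almost every $\Theta$.*

These ranges contain the choices made in [1, Theorem 4.2].

- In (i), that theorem takes $\tau\in[\delta+C\sigma,\ \nu-\delta-C\sigma)$, which lies in our interval.
- In (ii), it takes $\tau_0=3\mathcal K^2\zeta C\sigma\ge\mathcal K\zeta\rho$ and the same range for $\tau_1$. Its sample size ensures $\tau_0<\min\{\psi,\lambda_{\min}(\tilde\Theta)\}/2$.

Thus the factor $3\mathcal K^2$ improves to $\mathcal K$, and the condition involving $\lambda_{\min}(\tilde\Theta)$ is not needed.

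## 5. Discussion

The only probabilistic step in the proof is a union bound. The argument therefore applies to any symmetric, entrywise accurate estimate of $\Sigma_O$, whether or not it is positive semidefinite. Taking $O=V\times V$ gives the entrywise bound and the absence of false edges for the ordinary graphical lasso, though we have not pursued the sharper conditions of [9]. The proof of Theorem 4.2 with $\rho=\tau_0=0$ also gives the recovery identities for the population algorithm of [1].

Proposition 3.1 shows that vanishing distortions carry information that $\mathcal S_{\rm off}$ ignores. Whether an estimator can use it to return a smaller superset is a natural next question.

## References

[1] G. Vinci, G. Dasarathy and G. I. Allen. Graph quilting: graphical model selection from partially observed covariances. arXiv:1912.05573.

[2] S. L. Lauritzen. *Graphical Models*. Oxford University Press, 1996.

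[3] A. Chang, L. Zheng, G. Dasarathy and G. I. Allen. Nonparanormal graph quilting with applications to calcium imaging. *Stat* 12, 2023.

[4] A. Chang, L. Zheng and G. I. Allen. Low-rank covariance completion for graph quilting with applications to functional connectivity. arXiv:2209.08273.

[5] M. Wang and G. I. Allen. Thresholded graphical lasso adjusts for latent variables: application to functional neural connectivity. arXiv:2104.06389.

[6] P. Ravikumar, M. J. Wainwright, G. Raskutti and B. Yu. High-dimensional covariance estimation by minimizing $\ell_1$-penalized log-determinant divergence. *Electron. J. Stat.* 5, 2011.

[7] M. J. Wainwright. Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* 55, 2009.

[8] J. Fan, L. Xue and H. Zou. Strong oracle optimality of folded concave penalized estimation. *Ann. Statist.* 42, 2014.

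[9] P. Graczyk, B. Kołodziejek, H. Nakashima and M. Wilczyński. From graphical lasso to atomic norms: high-dimensional pattern recovery. arXiv:2506.13353.

[10] A. J. Rothman, P. J. Bickel, E. Levina and J. Zhu. Sparse permutation invariant covariance estimation. *Electron. J. Stat.* 2, 2008.

[11] P.-L. Loh and M. J. Wainwright. Support recovery without incoherence: a case for nonconvex regularization. *Ann. Statist.* 45, 2017.

[12] D. Kinderlehrer and G. Stampacchia. *An Introduction to Variational Inequalities and Their Applications*. Academic Press, 1980.

[13] W. N. Anderson. Shorted operators. *SIAM J. Appl. Math.* 20, 1971.

[14] A. P. Dempster. Covariance selection. *Biometrics* 28, 1972.

[15] R. Fan, B. Jang, Y. Sun and S. Zhou. Precision matrix estimation with noisy and missing data. arXiv:1904.03548.

## Appendix A. Proofs of Main Results

### A.1 Graph Recovery: Population Analysis

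**Proof of Theorem 3.1.** Since $\|(N\otimes N)_{OO}\|_{\rm row}\le\kappa^2$, we have $u\ge1$. Put $Y=\Theta-\Theta^\circ$. Then $\|NY\|_{\rm row}\le p\kappa\gamma\le1/2$ and $(I+NY)(\Sigma-N)=-NYN$. Hence $\|\Sigma-N\|_\infty\le2\kappa^2\gamma$.

Apply Lemma B.1 with $M=\Theta^\circ$, $T=\Sigma$, $S=O$, $d=p$, $\lambda=0$ and $\sigma=2\kappa^2\gamma$, so that $\rho=4u\gamma$. Condition (a) follows from $16p\kappa u^2\gamma\le1$, and (b) is vacuous. The minimizer is $\tilde\Theta$, so $\delta\le4u\gamma<\nu/2$. Now apply (T). ∎

**Proof of Theorem 3.2.** (i) Let $i$ have an edge in $O^c$ and let $i\in V_k$. Since $H_i\subseteq V_k^c$, (A4) gives a path from $i$ to some $j\in V_k\setminus\{i\}$ with nonempty interior in $V_k^c$. By (2.1), $\delta^{(k)}_{ij}$ is a rational function of the free entries of $\Theta$. At $\Theta=I-tA$, with $A$ the adjacency matrix and $t>0$ small, it equals
$$t^2\sum_{n\ge0}A_{iV_k^c}\,(tA_{V_k^cV_k^c})^n\,A_{V_k^cj}.$$
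All terms are nonnegative, and the path makes one positive. The function is therefore not identically zero, so it vanishes only on a null set. Outside finitely many such sets, both endpoints of every edge in $O^c$ lie in $D_{\rm off}$.

(ii) As in the two-block argument of [1], we prescribe the entries in $O^c$ and refit those in $O$. Let $M=\Theta+tJ$, where $J$ is the indicator matrix of $\mathcal S_{\rm off}\setminus E$. By (i), the support of $M$ in $O^c$ is $\mathcal S_{\rm off}$ when $t\ne0$.

Apply Lemma B.1 with $T=\Sigma$, $S=O$, $d=p$, $\lambda=0$ and $\sigma=\|\Sigma-M^{-1}\|_\infty$. As $t\to0$, $M$ stays positive definite, $\kappa_\Sigma$ and $\kappa_\Gamma$ stay bounded, and $\sigma\to0$. So (a) holds for small $t$, and (b) is vacuous. The minimizer $\Theta'$ agrees with $M$ on $O^c$, satisfies $(\Theta'^{-1})_O=\Sigma_O$ by stationarity, and tends to $\Theta$. Nonzero distortions persist by continuity of (2.1).

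(iii) Part (ii) gives $D_{\rm off}\subseteq D'_{\rm off}$. If $i\notin D_{\rm off}$ lies only in $V_k$, then $V_k^c=H_i$, so $\Theta'_{iV_k^c}=0$. By (2.1), $i\notin D'_{\rm off}$. Nodes with $H_i=\emptyset$ occur in no pair of $O^c$, so $\mathcal S'_{\rm off}=\mathcal S_{\rm off}$. When $K=2$, a node in both blocks has $H_i=\emptyset$. ∎

### A.2 Graph Recovery: Finite Sample Analysis

**Proof of Theorem 4.1.** By (A9) and right-continuity of tail probabilities, $P(|\hat\Sigma_e-\Sigma_e|>\sigma)\le p^{-b}$ for each $e\in O$. The number of unordered pairs in $O$ is $(|O|+p)/2<|O|\le(1-\eta)p^2$. So $\|\hat\Sigma_O-\Sigma_O\|_\infty\le\sigma$ with the stated probability.

On this event, apply Lemma B.1 with $M=\tilde\Theta$, $T=\hat\Sigma$ and $d=\tilde d$, recalling that $\tilde\Sigma_O=\Sigma_O$. With $\beta=1+8/\alpha\ge9$, we have $r=(\beta+1)\sigma$. Since $\beta+1\le(\beta+1)^2\le3\beta^2$, condition (4.1) gives both inequalities in (a). Condition (b) follows from (A8), because
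$$(1-\alpha)(\lambda+2\sigma)+2\sigma\le\lambda-8\sigma+4\sigma\le\lambda.\qquad∎$$

**Proof of Theorem 4.2.** (i) Apply (T) with $\varepsilon=\delta+\rho$.

(ii) The error $\hat\Theta-\tilde\Theta$ is symmetric and supported on $S$. Bounding its spectral norm by its Frobenius norm and by its row norm gives $\|\hat\Theta-\tilde\Theta\|_2\le\zeta\rho$. With $\varepsilon=\zeta\rho/\lambda_{\min}(\tilde\Theta)$, it follows that
$$(1-\varepsilon)\tilde\Theta\preceq\hat\Theta\preceq(1+\varepsilon)\tilde\Theta.$$
Because $x^\top X^{(k)}x=\min\{z^\top Xz:z_{V_k}=x\}$, the same inequalities hold for the Schur complements. (The lower one is trivial if $\varepsilon\ge1$.) Also $\tilde\Theta^{(k)}\preceq\tilde\Theta_{V_kV_k}$. Therefore
$$\|\hat\Theta^{(k)}-\tilde\Theta^{(k)}\|_\infty\le\|\hat\Theta^{(k)}-\tilde\Theta^{(k)}\|_2\le\varepsilon\lambda_{\max}(\tilde\Theta)=\mathcal K\zeta\rho\le\tau_0.$$

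Fix $k$ and $i\in V_k$. Suppose $\tau_0<|\hat\Theta^{(k)}_{ij}|<\tau_1$ for some $j\ne i$. Then $0<|\tilde\Theta^{(k)}_{ij}|<\nu$. No off-diagonal entry of $\Theta_O$ has such a magnitude, so $\delta^{(k)}_{ij}\ne0$.

Conversely, suppose row $i$ of $\delta^{(k)}$ has a nonzero off-diagonal entry. By (A5) and the definition of $\psi$, some $j\ne i$ has $\psi\le|\tilde\Theta^{(k)}_{ij}|\le\delta-\psi$. Since $\psi>2\tau_0$,
$$\tau_0<|\hat\Theta^{(k)}_{ij}|<\delta-\tau_0\le\tau_1.$$
Thus $\hat W=D_{\rm off}$, and $\hat{\mathcal E}_{O^c}=\mathcal S_{\rm off}$. ∎

## Appendix B. Auxiliary Results

Symbols in this lemma are defined afresh, since it is applied at three different matrices $M$.

**Lemma B.1 (Stability).** *Let $S\subseteq O$ be a symmetric set of pairs containing the diagonal, with at most $d$ pairs in each row. Let $M\succ0$ vanish on $O\setminus S$, and put*
$$N=M^{-1},\qquad\Gamma=N\otimes N,\qquad\kappa_\Sigma=\|N\|_{\rm row},\qquad\kappa_\Gamma=\|\Gamma_{SS}^{-1}\|_{\rm row}.$$
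*Let $T$ be symmetric with $\|T_O-N_O\|_\infty\le\sigma$. Let $\lambda\ge0$, $r=\lambda+2\sigma$ and $\rho=\kappa_\Gamma r$. Assume*

*(a) $d\kappa_\Sigma\rho\le1/2$ and $2d\kappa_\Sigma^3\rho^2\le\sigma$;*

*(b) $r\|\Gamma_{eS}\Gamma_{SS}^{-1}\|_1+2\sigma\le\lambda$ for every $e\in O\setminus S$.*

*Then*
$$f(X)=-\log\det X+\sum_{e\in O}T_eX_e+\lambda\sum_{i\ne j}|X_{ij}|$$
*has a unique minimizer on $\{X\succ0:X_{O^c}=M_{O^c}\}$. It equals $M+\Delta$, where $\Delta$ is supported on $S$ and $\|\Delta\|_\infty\le\rho$.*

**Proof.** Let $\mathcal B$ be the box of symmetric matrices $\Delta$ supported on $S$ with $\|\Delta\|_\infty\le\rho$.

*Part 1: the gradient is nearly linear on the box.* For $\Delta\in\mathcal B$ we have $\|N\Delta\|_{\rm row}\le d\kappa_\Sigma\rho\le1/2$. The eigenvalues of $N^{1/2}\Delta N^{1/2}$ thus lie in $[-1/2,1/2]$, so $X=M+\Delta\succ0$.

Put $R=X^{-1}-N+N\Delta N$. Multiplying by $NX=I+N\Delta$ gives
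$$R+N\Delta R=N\Delta\,N\Delta N.$$
Hence $\|R\|_\infty\le\frac12\|R\|_\infty+d\kappa_\Sigma^3\rho^2$, and (a) yields $\|R\|_\infty\le\sigma$. With $\xi=T-N-R$, the smooth part of $f$ has gradient
$$(T-X^{-1})_e=\Gamma_{eS}\Delta_S+\xi_e,\qquad|\xi_e|\le2\sigma\qquad(e\in O).\tag{B.1}$$

*Part 2: the box is inactive.* Let $\Delta$ minimize $f(M+\Delta)$ over the compact set $\mathcal B$, and let $X=M+\Delta$. Varying one entry $e\in S$, together with its mirror image, gives a convex function of one variable that is minimized over $[-\rho,\rho]$ at $\Delta_e$. So there is a subgradient $Z_e\in[-1,1]$ of $|\cdot|$ at $X_e$, taken to be $0$ on the unpenalized diagonal, such that
$$g_e:=(T-X^{-1})_e+\lambda Z_e\quad\text{satisfies}\quad g_e\,(t-\Delta_e)\ge0\ \text{ whenever }|t|\le\rho.\tag{B.2}$$
By (B.1), the Newton point is
$$\Delta'=\Delta_S-\Gamma_{SS}^{-1}g=-\Gamma_{SS}^{-1}(\xi+\lambda Z)_S.$$
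Its entries are at most $\kappa_\Gamma r=\rho$ in magnitude. Take $t=\Delta'_e$ in (B.2) and sum over $S$:
$$0\le\langle g,\Delta'-\Delta_S\rangle=-\langle g,\Gamma_{SS}^{-1}g\rangle.$$
Since $\Gamma_{SS}\succ0$, this forces $g=0$. In particular $\Delta_S=\Delta'$.

*Part 3: the remaining entries are optimal at zero.* For $e\in O\setminus S$ we have $X_e=0$. By (B.1), the formula for $\Delta'$, and (b),
$$|(T-X^{-1})_e|\le r\|\Gamma_{eS}\Gamma_{SS}^{-1}\|_1+2\sigma\le\lambda.$$
Together with $g=0$, this shows that zero is a subgradient of $f$ at $X$ with respect to all entries in $O$. As $f$ is strictly convex, $X$ is its unique minimizer. ∎

## Appendix C. An Example in the Special Case $K=2$

**Proof of Proposition 3.1.** Let $A=\{a_1,a_2\}$ and $C=\{c_1,c_2\}$, and let $B$ consist of four further nodes. The blocks are $V_1=A\cup B$ and $V_2=B\cup C$. The graph is the path $a_1,c_1,c_2,a_2$, with two leaves from $B$ attached to each $a_i$.

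Assumption (A4) holds: use the main path for $a_i$, and the path from $c_i$ through $a_i$ to a leaf for $c_i$. By (2.1), $\delta^{(1)}_{a_1a_2}\ne0$, and $\delta^{(2)}_{c_i\ell}\ne0$ for each leaf $\ell$ of $a_i$. So $\mathcal S_{\rm off}$ contains all four pairs $\{a_i,c_j\}$, of which only two are edges. The rows of $\delta^{(1)}$ indexed by $B$ vanish, since $\Theta_{BC}=0$.

*The distortion pattern determines $\Sigma$.* Let $\Sigma'\succ0$ have the same $\Sigma_O$ and the same zero pattern of off-diagonal distortions. By (2.1), its first distortion matrix is the Gram matrix of the vectors $x_v=\Theta'_{Cv}\in\mathbb R^2$ in the inner product given by $(\Theta'_{CC})^{-1}$. The vector $x_{a_1}$ is nonzero, and the four vectors $x_\ell$, $\ell\in B$, are orthogonal to it and to each other. At most one of these four is therefore nonzero, so each $a_i$ has a leaf $\ell$ with $\Theta'_{C\ell}=0$.

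For this leaf, the $\ell$th columns of $\Theta$ and $\Theta'$ are both supported on $V_1$, and both solve $\Sigma_{V_1V_1}w=e_\ell$ there. They are equal, so $(\Sigma'-\Sigma)\Theta e_\ell=0$. Row $c\in C$ of this equation reads $(\Sigma'-\Sigma)_{ca_i}\Theta_{a_i\ell}=0$. Hence $\Sigma'=\Sigma$, and the union in question is $E_{O^c}$.

*The other hypotheses can hold.* Give $\Theta$ unit diagonal, weight $3\varepsilon$ on the main path, and weights $\varepsilon$ and $2\varepsilon$ on the two leaf edges at each $a_i$. For two blocks, the standard formula [2, Section 5.3] is
$$\tilde\Theta=[\Sigma_{V_1V_1}^{-1}]^0+[\Sigma_{V_2V_2}^{-1}]^0-[\Sigma_{BB}^{-1}]^0,$$
where $[\cdot]^0$ pads with zeros. Each inverse differs from the corresponding block of $\Theta$ by terms of order $\varepsilon^2$ or smaller. So $\delta<\nu/2=\varepsilon/2$ for small $\varepsilon>0$. The entry of $\tilde\Theta$ between $c_i$ and the heavier leaf of $a_i$ shows that $\delta\ge6\varepsilon^2$.

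The distorted rows are those of $a_i$ in block 1, and those of $c_i$ and the leaves in block 2. In the Schur complements they contain off-diagonal entries of magnitude $27\varepsilon^3/(1-9\varepsilon^2)$, $3\varepsilon^2$ and $2\varepsilon^2$, respectively. This gives (A5). Finally, $\Gamma\to I$ as $\varepsilon\to0$, which gives (A8) with $\alpha=1/2$. All these inequalities are strict, so they persist under small changes of the nonzero entries of $\Theta$. ∎
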